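\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Div{\operatorname{Div}}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\nn{\mathbf n}

\begin{document}
\title[Growth of Sobolev norms for NLS]{Growth of Sobolev norms for NLS on compact manifolds: a loss-free bound in $2d$ and a subexponential bound in $3d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact surface, the $H^m$ norm of a solution to the defocusing NLS with an odd power grows at most like $T^{m-1}$, whatever the loss in the Strichartz estimates. The inequality behind this bound is optimal on the torus. For the cubic NLS on every compact $3d$ manifold we replace the known exponential bound by $\exp(CT^{1/3})$. For a dense set of $3d$ metrics we get $T^{\Theta(T)}$, where $\Theta$ tends to infinity as slowly as one wishes.
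\end{abstract}
\maketitle

\section{Introduction}

We study the large time behavior of solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta_gu=|u|^{p-1}u,\quad (t,x)\in\R\times M^d,\\
u(0)=\varphi\in H^m(M^d),
\end{cases}
\end{equation}
where $(M^d,g)$ is a smooth compact Riemannian manifold without boundary, $m\ge2$ is real, and $\|u\|_{H^m}=\|(1-\Delta_g)^{m/2}u\|_{L^2}$. Either $d=2$ and $p\ge3$ is an odd integer, or $d=p=3$. In both cases solutions are global \cite{BGT}, and conservation of mass and energy bounds their $H^1$ norm.

Higher norms measure the transfer of energy to high frequencies. Polynomial upper bounds go back to Bourgain \cite{B1} and Staffilani \cite{St}; see also \cite{CKO,So,Zh}. In the other direction, large finite growth on $\T^2$ was found in \cite{CKSTT}, and unbounded orbits were recently constructed by Chen \cite{C}. On general manifolds, the best upper bounds known to us are those of Planchon, Tzvetkov and Visciglia \cite{PTV}, and our aim is to improve them.

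We begin with surfaces. If the $L^4_{t,x}$ Strichartz estimate on $M^2$ loses $s_0$ derivatives, the bound of \cite{PTV} is $T^{\frac{m-1}{1-2s_0}+\eps}$. Up to $\eps$, the exponent is $2(m-1)$ in general, $\frac43(m-1)$ on the sphere, and $m-1$ on $\T^2$. We remove both $s_0$ and $\eps$.

\begin{theorem}\label{th2d}
Let $d=2$ and let $p\ge3$ be odd. Every solution to \eqref{NLS} satisfies
\begin{equation}\label{lip}
\Big|\,\|u(t)\|_{H^m}^{\frac1{m-1}}-\|\varphi\|_{H^m}^{\frac1{m-1}}\Big|\le C(1+|t|),\qquad t\in\R,
\end{equation}
where $C=C(M^2,p,m,\|\varphi\|_{H^1})$. In particular $\|u(t)\|_{H^m}\lesssim\|\varphi\|_{H^m}+(1+|t|)^{m-1}$.
\end{theorem}

The right hand side of \eqref{lip} cannot be replaced by $o(|t|)$.

\begin{theorem}\label{thopt}
Let $M^2=\T^2$ and let $p\ge3$ be odd. There are $c>0$ and smooth solutions $u_R$, indexed by the large integers $R$ and uniformly bounded in $H^1$, such that
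$$\|u_R(R)\|_{H^m}^{\frac1{m-1}}-\|u_R(0)\|_{H^m}^{\frac1{m-1}}\ge cR.$$
\end{theorem}

\begin{rem}
The interactions that limit the argument of \cite{PTV} involve three high frequencies. When they are resonant, they are also transversal. We estimate them without loss by combining the nonlinear Loomis--Whitney inequality with Serre's compensated integrability \cite{Se}, applied to the mass-momentum tensor.

Theorem \ref{thopt} uses one resonant triad over a constant background; trees of similar triads drive the construction in \cite{C}. The data $u_R(0)$ are not bounded in $H^m$, so the theorem does not contradict Bourgain's conjecture \cite{B3} that each orbit on $\T^2$ grows subpolynomially.
\end{rem}

Next we consider the cubic equation in $3d$. Here \cite{PTV} reduced the double exponential bound of \cite{BGT} to $\exp(CT)$. When the sectional curvature is nonpositive, Huang and Quinn \cite{HQ} recently obtained $\exp(CT^{1/2})$, building on the logarithmically improved Strichartz estimates of \cite{BHS,HS}. We get a smaller power with no geometric assumption.

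\begin{theorem}\label{th3d}
Let $d=p=3$. Every solution to \eqref{NLS} satisfies
$$\sup_{(0,T)}\|u(t)\|_{H^m}\le C\exp(CT^{1/3}),$$
where $C=C(M^3,m,\|\varphi\|_{H^m})$.
\end{theorem}

\begin{rem}
There are two separate gains. First, waves of different frequencies travel at different speeds, so on no manifold can they refocus at a point before the Ehrenfest time. Second, energy can only move up in frequency if mass moves down, as in Fj{\o}rtoft's classical argument \cite{F}. If $F_j$ is the energy above frequency $2^j$, suitably defined, the two facts give a discrete form of $|\partial_tF_j|\lesssim j^{-1}|\partial_jF_j|^2$. A comparison principle then confines the energy to $j\lesssim T^{1/3}$.
\end{rem}

We do not know whether the growth is polynomial on every $M^3$. For a dense set of metrics we come arbitrarily close to it.

\begin{theorem}\label{thdense}
Let $d=p=3$, let $g_0$ be a metric on $M^3$, and let $\Theta(T)$ increase to infinity. For a dense set of $\Gamma\in C^\infty(M^3;\R)$, all solutions to \eqref{NLS} with $g=e^{-\Gamma}g_0$ satisfy
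$$\sup_{(0,T)}\|u(t)\|_{H^m}\le C\,T^{\Theta(T)},\qquad T\ge1,$$
where $C=C(g,\Theta,m,\|\varphi\|_{H^m})$.
\end{theorem}

\section{Linear estimates}

Set $H=1-\Delta_g$ and $f(u)=|u|^{p-1}u$. After multiplying $u$ by $e^{-it}$, the equation reads $i\partial_tu=Hu+f(u)$. By continuity of the flow we may assume that $u$ is smooth. Implicit constants may depend on $M,p,m$ and $\|\varphi\|_{H^1}$. The letters $N,L,K\ge1$ denote dyadic numbers.

A \emph{block} of $w$ at frequency $N$ is a function $w_N=\psi(H/N^2)w$, with $\psi$ in a fixed bounded subset of $C_c^\infty(0,\infty)$. Let $\Pi_N$ be the spectral projector on a range $\sqrt H\sim N$ containing the spectrum of all such blocks. A \emph{wave} of frequency $N$ is $v=e^{-itH}\Pi_Nv(0)$. We write $\|v\|$ for its $L^2_x$ norm, and call it a unit wave if $\|v\|=1$.

We use the semiclassical calculus in the classes $S_\delta$, $\delta<\frac12$ (see \cite{Z}), and the following facts from \cite{BGT}. The operator $\psi(H/N^2)$ is pseudodifferential with parameter $1/N$, and its remainders are controlled by finitely many derivatives of $\psi$. Hence blocks obey Bernstein's inequalities, and in local coordinates their Fourier transform decays rapidly away from $|\xi|\sim N$. Let $\mathcal K_t$ be the kernel of $e^{-itH}\psi(H/N^2)$. Applying the same calculus to the function $e^{-iN^2t\omega}\psi(\omega)$ gives
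\begin{align}
|\mathcal K_t(x,y)|&\lesssim N^d(1+N^2|t|)^C(1+N\dist(x,y))^{-1},\label{off}\\
\mathcal K_t(x,y)&=\mathcal K^{\R^d}_t(x-y)+O(R^CN^{d-1})\quad\text{if }1+N^2|t|+N|x|+N|y|\le R.\label{flat}
\end{align}
In \eqref{flat} we use normal coordinates, and $\mathcal K_t^{\R^d}$ is the Euclidean kernel. Moreover
\begin{equation}\label{disp}
|\mathcal K_t(x,y)|\lesssim N^d(1+N^2|t|)^{-d/2},\qquad |t|\le c_0/N.
\end{equation}
Therefore waves of frequency $N$ satisfy, on any interval $J$,
\begin{equation}\label{str}
\|v\|_{L^r(J;L^s)}\lesssim(1+N|J|)^{1/r}\|v\|,\qquad \tfrac2r+\tfrac ds=\tfrac d2,\quad r\ge2,\quad s<\infty.
\end{equation}

\subsection{Nonlinear solutions on $M^2$}
By the $H^1$ theory of \cite{BGT}, $\|u\|_{L^{p-1}((0,1);L^\infty)}\lesssim1$. The tame product estimate and Gronwall's lemma then bound $u$ in $L^\infty H^s$ and $f(u)$ in $L^1H^s$. Thus, for $s\ge1$,
\begin{equation}\label{env}
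c_N:=\|\Pi_Nu(0)\|_{L^2}+\|\Pi_Nf(u)\|_{L^1((0,1);L^2)}\quad\text{satisfies}\quad\sum_NN^{2s}c_N^2\lesssim\|u(0)\|_{H^s}^2.
\end{equation}

\subsection{Nonlinear solutions on $M^3$}
\begin{proposition}
Let $d=p=3$. On any interval $J$ with $|J|\le1$,
\begin{gather}
\|u_K\|_{L^2L^6}\lesssim(1+K|J|)^{1/2}\|u_K\|_{L^\infty L^2}+|J|^{1/2}K^{-1},\label{end}\\
\|u_K\|_{L^2L^\infty}\lesssim1,\qquad\|u_K\|_{L^4L^3}\lesssim K^{-3/4},\qquad\|u_K\|_{L^4L^\infty}\lesssim K^{1/4},\label{apr}\\
\|f(u)_K\|_{L^1L^2}\lesssim|J|^{1/2}K^{-1}\log^2(2K).\label{force}
\end{gather}
\end{proposition}
\begin{proof}
We have $\|f(u)\|_{W^{1,6/5}}\lesssim1$. As in \cite{BGT,PTV}, \eqref{end} follows by summing the inhomogeneous endpoint Strichartz estimate over intervals of length $c_0/K$. Interpolation and Bernstein's inequality give \eqref{apr}, and also
$$\|u_K\|_{L^2L^\infty}\lesssim\min\big(K^{-1/2}+|J|^{1/2},(K|J|)^{1/2}\big)\lesssim|J|^{1/4}.$$
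To get \eqref{force}, expand $f(u)$ into products of three blocks. Up to rapidly decaying terms, the largest frequency $K'$ is $\gtrsim K$. Put that block in $L^\infty L^2$ and the other two in $L^2L^\infty$. There are $O(\log^2(2K'))$ terms for each $K'$.
\end{proof}

\subsection{Geometric inequalities}
We need two forms of the nonlinear Loomis--Whitney inequality \cite{BCW,BHT}. First, let $\pi_1,\pi_2,\pi_3$ be submersions from a compact $3$-manifold onto surfaces, such that the kernels of the $d\pi_i$ span each tangent space. Then
\begin{equation}\label{LW1}
\int\prod_{i\le3}|F_i\circ\pi_i|\lesssim\prod_{i\le3}\|F_i\|_{L^2}.
\end{equation}
Second, let $h$ be a real function with $|\nabla h|,|\nabla^2h|\le C$ on three squares in $\R^2$, and put $\nn=(1,\nabla h)$. Assume that $|\det(\nn(k_1),\nn(k_2),\nn(k_3))|\ge1/C$ when $k_i$ lies in the $i$-th square. If the squares are small enough in terms of $C$, and $F_i$ is supported in the $i$-th square, then for all signs $\iota_i$ and all $\zeta,\tau$,
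\begin{equation}\label{LW2}
\int\prod_{i\le3}|F_i(k_i)|\,d\nu\lesssim_C\prod_{i\le3}\|F_i\|_{L^2},\qquad
d\nu=\delta\Big(\sum\iota_ik_i-\zeta\Big)\delta\Big(\sum\iota_ih(k_i)-\tau\Big)dk.
\end{equation}
We also need Serre's inequality \cite{Se}. If $A$ is a smooth compactly supported field of symmetric nonnegative $3\times3$ matrices on $\R^3$, and $\Div A$ is its row-wise divergence, then
\begin{equation}\label{serre}
\int_{\R^3}(\det A)^{1/2}\lesssim\|\Div A\|_{L^1}^{3/2}.
\end{equation}

\section{Modified energies}

We use a dyadic normal form in the spirit of \cite{CKO,So}. Let $q=p+1$, and let $\iota_1,\dots,\iota_q$ be signs with sum zero. In the $i$-th factor of a product, $w^\pm$ means $w$ if $\iota_i=1$ and $\bar w$ otherwise. If $\pi_\omega$ are the eigenprojectors of $H$, put
$$\mathcal M(\sigma)=\sum_{\omega_1,\dots,\omega_q}\sigma(\omega_1,\dots,\omega_q)\int_M\prod_i(\pi_{\omega_i}u)^\pm,\qquad\Omega=\sum_i\iota_i\omega_i.$$
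For a real weight $a$, the equation and symmetrization give
\begin{equation}\label{deriv}
\frac d{dt}\langle a(H)u,u\rangle=\frac{2i}q\,\mathcal M\Big(\sum_l\iota_la(\omega_l)\Big).
\end{equation}
We split the right hand side smoothly into \emph{configurations} $\omega_i\sim N_i^2$, and relabel so that $N_1\ge\dots\ge N_q$. By Fourier localization, a configuration with $N_1\gg N_2$ contributes $O(N_1^{-\infty})$. \emph{From now on $N_1\sim N_2$.} A symbol has \emph{size} $S$ if it is $O(S)$ on the configuration, together with all its derivatives in the variables $\omega_i/N_i^2$.

\begin{proposition}\label{nf}
Suppose that $\sum\iota_ia(\omega_i)=\mu\Omega+\sigma$ on a configuration, where $\mu$ and $\sigma$ have sizes $S_\mu$ and $S_\sigma$. Then this configuration contributes $O(S_\sigma\mathcal R+S_\mu\mathcal N)$ to the integral of \eqref{deriv} over an interval $J$, where
$$\mathcal R=\sup\Big|\int_J\!\int_M\prod_iu_i^\pm\Big|,\qquad
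\mathcal N=\sup\Big(\sup_J\int_M\prod_i|u_i|+\sum_k\int_J\!\int_M|f_k|\prod_{i\ne k}|u_i|\Big).$$
The outer suprema are over blocks $u_i$ of $u$ and $f_i$ of $f(u)$ at frequency $N_i$.
\end{proposition}
\begin{proof}
Include the dyadic cutoff in $\mu$ and $\sigma$. The derivative of $\mathcal M(\mu)$ is $-i\mathcal M(\mu\Omega)$, plus $q$ terms in which one factor $u$ is replaced by $-if(u)$. Integrate this identity over $J$. Then expand $\mu/S_\mu$ and $\sigma/S_\sigma$ in Fourier series in the variables $\omega_i/N_i^2$. The coefficients decay rapidly, so both symbols are absolutely convergent combinations of products $\prod\psi_i(\omega_i/N_i^2)$, with $\psi_i$ in a bounded set.
\end{proof}

Our basic choice is
\begin{equation}\label{mu}
\mu=\frac{\iota_1a(\omega_1)+\iota_2a(\omega_2)}{\iota_1\omega_1+\iota_2\omega_2},\qquad
\sigma=\sum_{i\ge3}\iota_i\big(a(\omega_i)-\mu\omega_i\big).
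\end{equation}
When $\iota_1=-\iota_2$, $\mu$ is a divided difference, so it is smooth. For $a(\omega)=\omega^m$ we get
\begin{equation}\label{sizes}
S_\mu=N_1^{2m-2},\qquad S_\sigma=N_1^{2m-2}N_3^2.
\end{equation}

\section{A multilinear estimate on $M^2$}

In this section $v_1,\dots,v_q$ are unit waves of frequencies $N_1\sim N_2\ge\dots\ge N_q$, and
$$N=N_1,\qquad L=N_3,\qquad\vt=L/N,\qquad\kappa(K)=K^{-1}+K/N,\qquad\gamma=1/(20q).$$

\begin{proposition}\label{multi}
For every interval $J\subset[0,1]$,
$$\Big|\int_J\!\int_M\prod_iv_i^\pm\Big|\lesssim\frac N{L^2}\prod_{i\ge3}N_i\,\kappa(N_i)^\gamma.$$
\end{proposition}

We may assume that $N$ is large. The main case is $L\ge N^{3/5}$, which we assume in the next two propositions. Put
$$\lambda=L^2/N\ge N^{1/5},\qquad\rho=\lambda^{-1/2}.$$
Cover $[0,1]$ by $O(N)$ boundedly overlapping intervals $I$ of length $c/N$, with a smooth partition of unity $\chi_I$. Here $c$ denotes a small constant.

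\subsection{The low frequency factors}
For a unit wave $v$ of frequency $K\le L$, let $r=\rho+1/K$ and
$$W_I(v)=\sup_{t\in I,\,x\in M}\ \sum_{k\le6}K^{1-k}\|\nabla^kv(t)\|_{L^2(B(x,r))}.$$
Write $\|w\|_{\mathcal A}=\|\hat w\|_{L^1}$. On $\R^2$ we have $\|w\|_{\mathcal A}\lesssim K\|(1-\Delta/K^2)w\|_{L^2}$. Also $\mathcal A$ is an algebra in which bump functions adapted to rectangles are bounded. Hence $\|v\|_{L^\infty(I\times M)}\lesssim W_I(v)$, and
\begin{equation}\label{wiener}
\|\chi\,\partial^\alpha v(t)\|_{\mathcal A}\lesssim K^{|\alpha|}W_I(v),\qquad t\in I,\quad|\alpha|\le4,
\end{equation}
whenever $\chi$ is adapted to a coordinate rectangle of diameter $O(\rho)$.

\begin{proposition}\label{low}
For every $E\subset\{4,\dots,q\}$,
$$\Big(\frac1N\sum_I\prod_{i\in E}W_I(v_i)^2\Big)^{1/2}\lesssim\vt^{-1/10}\prod_{i\in E}N_i\,\kappa(N_i)^\gamma.$$
\end{proposition}
\begin{proof}
Fix $v$ and $k$ as above, and any points $(t_I,x_I)\in I\times M$. Let
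$$T_I=1_{B(x_I,r)}K^{-k}\nabla^ke^{-it_IH}\psi(H/K^2),$$
with $\psi=1$ on the spectrum of $v$. Divide the intervals into $O(K)$ groups, each spanning a time at most $c_0/K$. Within a group, \eqref{disp} and Bernstein's inequality give
$$\|T_IT_{I'}^*\|\lesssim\min(1,r^2|t_I-t_{I'}|^{-1})\le\min(1,r|t_I-t_{I'}|^{-1/2}).$$
By Schur's test, the sum of $\|T_Iv(0)\|^2$ over a group is $O(1+rNK^{-1/2})$. Therefore
$$\frac1N\sum_IK^{-2}W_I(v)^2\lesssim\frac KN+r\sqrt K\lesssim\vt^{-1}\kappa(K)^{1/2}.$$
Each quantity $N_i^{-2}W_I(v_i)^2$ is $O(1)$, so it is bounded by a constant times its power $4\gamma$. H\"older's inequality concludes the proof.
\end{proof}

\subsection{Three transversal waves}
The next proof has the two-scale structure of \cite{BCT}: a flat estimate on small cubes, and a Kakeya-type inequality to sum over the cubes. The latter role is played by \eqref{serre}, whose relation to the Loomis--Whitney--Gagliardo inequality was pointed out by Serre.

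\begin{proposition}\label{short}
If $N_4\le cL$, then
$$\Big|\iint\chi_I\prod_iv_i^\pm\Big|\lesssim(NL)^{-1/2}\prod_{i\ge4}W_I(v_i)+N^{-10}.$$
\end{proposition}
\begin{proof}
We discard errors $O(N^{-\infty})$ without comment.

\emph{Step 1: reduction to a tube.} We use microlocal cutoffs as in \cite{BS}. Cover $S^*M$ by finitely many small flow boxes of the geodesic flow, and cut the cross-section of each into squares of side $c\vt$. Each square $\ell$ determines a short geodesic $\gamma_\ell$. Take a subordinate partition of unity, extend it homogeneously, and quantize it at the central time of $I$. Since $\vt\ge N^{-2/5}$, the symbols are in $S_{2/5}$. For $i=1,2$ we obtain linear solutions $v_{i,\ell}$ with
$$v_i=\sum_\ell v_{i,\ell},\qquad\sum_\ell\|v_{i,\ell}\|^2\lesssim1.$$
By Egorov's theorem, for $t\in I$, $v_{i,\ell}(t)$ is microlocalized within $O(c\vt)$ of $\gamma_\ell$, in position and in direction.

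The product of the other factors has frequency $O(L)$. So $v_{1,\ell}$ and $v_{2,\ell'}$ interact only if $\gamma_\ell$ and $\gamma_{\ell'}$ come $O(\vt)$-close in $S^*M$, up to orientation. They then stay $O(\vt)$-close. Thus each $\ell$ interacts with $O(1)$ indices $\ell'$, and conversely. By Cauchy--Schwarz it suffices to treat one such pair. We drop pieces of norm below $N^{-100q}$, normalize the two pieces, and call them $v_1,v_2$ again.

In Fermi coordinates around $\gamma_\ell$ we have $g=b^{-1}dx^2+dy^2$, with $b=1+O(y^2)$. The integral is localized to $|y|\lesssim c\vt$, and near this region every factor has $y$-frequency $O(L)$. We multiply each $v_i$ by $b^{-1/4}$. This turns $H$ into $D_xbD_x+D_y^2+V$, with $V$ real and smooth. Now set
$$s=2Nt,\qquad z=y/\vt,\qquad X=D_x/N,\qquad Z=D_z/\lambda=D_y/L.$$
Let $w_i=\vt^{1/2}v_i$ for $i\le3$, and $w_i=v_i$ for $i\ge4$. These functions solve
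\begin{equation}\label{resc}
i\partial_sw=\tfrac12\big(NXbX+\lambda Z^2+N^{-1}V\big)w,\qquad b=1+\vt^2\tilde b(x,z),
\end{equation}
with $\tilde b$ bounded in $C^\infty$. For $i\le3$, all $X^jZ^kw_i$ are bounded in $L^2_{s,x,z}$ on the region considered. The change of variables and the normalization produce the factor $N^{-1}\vt^{-1/2}=(NL)^{-1/2}$. So we must show that
\begin{equation}\label{goal}
\Big|\int_{\R^3}\chi\prod_iw_i^\pm\Big|\lesssim\prod_{i\ge4}W_I(v_i),
\end{equation}
where $\chi(s,x,z)$ is a bump function at unit scale.

\emph{Step 2: the tensor.} Let $\tilde\chi$ be a cutoff equal to $1$ near the support of $\chi$. Let $\mathcal W$ consist of the functions $\tilde\chi X^jZ^kw_i$ with $i\le3$ and $j+k\le2$. Put
$$(Y_0,Y_1,Y_2)=(1,bX,Z),\qquad(\partial_0,\partial_1,\partial_2)=(\partial_s,\partial_x,\partial_z).$$
Since $N\vt^2=\lambda$, the commutators of the equation \eqref{resc} with $X,Z,b,\tilde\chi$ are polynomials in $X,Z$ with bounded coefficients. Hence, for $w\in\mathcal W$, each $w'=Y_jw$ solves \eqref{resc} with an error bounded in $L^2$. The local conservation of mass, polarized, reads
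$$\partial_0(w\bar w')+\frac12\sum_{k=1,2}\partial_k\big(Y_kw\,\bar w'+w\,\overline{Y_kw'}\big)=O_{L^1}(1).$$
For $k=1,2$ we have $w\overline{Y_kw'}=Y_kw\,\bar w'-Y_k(w\bar w')$. Therefore
\begin{equation}\label{cons}
\sum_{k=0}^2\partial_k\big(Y_kw\,\overline{Y_jw}\big)=\frac12\sum_{k=1,2}\partial_kY_k\big(w\overline{Y_jw}\big)+O_{L^1}(1).
\end{equation}
Let $\eta\in C_c^\infty(\R^3)$ be nonnegative and equal to $1$ on a large ball, and let $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$. Define the nonnegative symmetric tensors
$$A^0_{jk}=\sum_{w\in\mathcal W}\operatorname{Re}\big(Y_kw\,\overline{Y_jw}\big),\qquad A=\eta_\rho*\big(A^0+\rho^2(\tr A^0)\mathrm{Id}\big).$$
After convolution with $\eta_\rho$, the operator $\partial_kY_k$ costs at most $C\lambda^{-1}\rho^{-2}=C$ in $L^1$. The added diagonal term has divergence $O(\rho)$ in $L^1$. So \eqref{cons} gives $\|\Div A\|_{L^1}\lesssim1$, and by \eqref{serre}
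\begin{equation}\label{detA}
\int(\det A)^{1/2}\lesssim1.
\end{equation}

\emph{Step 3: freezing the coefficients.} Split $\chi=\sum_Q\chi_Q$ over a grid of cubes $Q$ of side $\rho$. By \eqref{detA}, the bound \eqref{goal} follows from
\begin{equation}\label{cube}
\Big|\int\chi_Q\prod_iw_i^\pm\Big|\lesssim\prod_{i\ge4}W_I(v_i)\int_Q(\det A)^{1/2}.
\end{equation}
Write the integrand on the left as $\prod U_i^\pm$, where $U_i$ is $w_i$ times a bump adapted to $Q$. Let $b_Q$ be the value of $b$ at the center of $Q$, and set
$$h(k)=\frac12\Big(\frac{b_Qk_x^2}N+\frac{k_z^2}\lambda\Big),\qquad\nn=(1,\nabla h),\qquad\mathcal L=\rho\big(i\partial_s-h(D)\big).$$
Near $Q$, the function $\rho N(b-b_Q)=(\tilde b-\tilde b_Q)/\rho$ is bounded. By \eqref{resc} and induction on $n$,
\begin{equation}\label{Ln}
\mathcal L^nU_i=\sum_{j+k\le2n}\chi_{njk}\,X^jZ^kw_i,\qquad\text{with }\chi_{njk}\text{ adapted to }Q.
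\end{equation}
Let $\hat U_i(\theta,k)$ be the space-time Fourier transform, parametrized so that $\mathcal L$ acts as multiplication by $\rho\theta$. For $i\ge4$, \eqref{Ln} and \eqref{wiener} give
\begin{equation}\label{L1}
\|\hat U_i\|_{L^1}\lesssim\sup_s\|(1+\mathcal L^2)U_i(s)\|_{\mathcal A}\lesssim W_I(v_i).
\end{equation}
For the first three factors we introduce the matrix
$$G=\rho^{-1}\sum_{i\le3}\int(1+\rho^2\theta^2)|\hat U_i|^2\ \nn(k)\otimes\nn(k)\,dk\,d\theta.$$
If $e\in\R^3$ is a unit vector, $w\in\mathcal W$, and $\chi'$ is adapted to $Q$, then
$$e\cdot\nn(D)(\chi'w)=\chi'\sum_je_jY_jw+O\big(\rho(|w|+|Xw|)\big).$$
Plancherel's theorem and \eqref{Ln} with $n\le1$ now show that $G\lesssim\rho^2A$ at every point of $Q$, in the sense of quadratic forms. Hence
\begin{equation}\label{GA}
(\det G)^{1/2}\lesssim\int_Q(\det A)^{1/2}.
\end{equation}

\emph{Step 4: the estimate on a cube.} Put $\xi=(\sqrt{b_Q}\,k_x,k_z/\vt)$. Then $h=|\xi|^2/2N$ and $\nn=(1,\sqrt{b_Q}\,\xi_x/N,\xi_y/L)$. The cutoffs blur $\xi$ only at the scale $\sqrt N\le L^{5/6}$. So we may restrict to $|\xi_i|\sim N_i$ and $|\xi_{i,y}|\lesssim L$ for $i\le3$, and to $|\xi_i|\lesssim cL$ for $i\ge4$. By \eqref{Ln} we may also restrict to $|\theta_i|\le c\lambda$.

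Write $\int\prod U_i^\pm$ on the Fourier side. Fix $\theta_1,\theta_2,\theta_3$ and all the variables of index $i\ge4$. What remains is an integral against a measure $d\nu$ as in \eqref{LW2}, on whose support
\begin{equation}\label{res}
\Big|\sum_{i\le3}\iota_i\xi_i\Big|\lesssim cL,\qquad\Big|\sum_{i\le3}\iota_i|\xi_i|^2\Big|\lesssim cL^2.
\end{equation}
The three signs cannot be equal. If $\xi,\xi'$ are the two frequencies with the same sign, the third is $\xi+\xi'+O(cL)$. Then \eqref{res} gives $|\xi\cdot\xi'|\lesssim cNL$, whereas $|\xi||\xi'|\gtrsim NL$. So the triangle with vertices $\xi_1,\xi_2,\xi_3$ has area $\gtrsim NL$. Equivalently,
\begin{equation}\label{trans}
|\det(\nn(k_1),\nn(k_2),\nn(k_3))|\gtrsim1.
\end{equation}

Cut the $k$-plane into squares whose side is a small multiple of $\lambda$. The inequality \eqref{LW2} is invariant under dilation of $(h,k)$. After a dilation by $\lambda^{-1}$, it applies to each triple of squares that meets the support of $\nu$. On this support $|k_{i,z}|\lesssim\lambda$, and \eqref{res} implies $\big||k_{1,x}|-|k_{2,x}|\big|\lesssim\lambda$. Thus either of the first two squares determines the triple up to $O(1)$ choices. By Cauchy--Schwarz, \eqref{LW2} holds on the whole support of $\nu$.

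Finally let $S\in SL_3(\R)$. By \eqref{trans} and Hadamard's inequality, $\prod_{i\le3}|S\nn(k_i)|\gtrsim1$. Insert this factor, and apply \eqref{LW2} and \eqref{L1}. With Cauchy--Schwarz in $\theta$, we get
$$\Big|\int\prod_iU_i^\pm\Big|\lesssim\prod_{i\ge4}W_I(v_i)\prod_{i\le3}\int\big\||S\nn|\,\hat U_i(\theta,\cdot)\big\|_{L^2}d\theta\lesssim\prod_{i\ge4}W_I(v_i)\,\big(\tr SGS^T\big)^{3/2}.$$
The infimum over $S$ of $\tr SGS^T$ is $3(\det G)^{1/3}$. Together with \eqref{GA}, this proves \eqref{cube}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Put $v_1,v_2$ in $L^\infty L^2$, $v_3$ in $L^{5/2}L^\infty$, and the other factors in $L^\infty$. By \eqref{str} with $(r,s)=(\frac52,10)$ and Bernstein's inequality, on any interval $J'$,
\begin{equation}\label{triv}
\int_{J'}\!\int_M\prod_i|v_i|\lesssim|J'|^{3/5}L^{1/5}(1+L|J'|)^{2/5}\prod_{i\ge4}N_i.
\end{equation}
The bound we want is at least $NL^{-1-1/20}\prod_{i\ge4}N_i$. So \eqref{triv} settles the case $L\le N^{3/5}$. For larger $L$, it takes care of the $O(1)$ intervals $I$ that contain an endpoint of $J$.

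It remains to sum over $I\subset J$. If $N_4\le cL$, Propositions \ref{low} and \ref{short} give the bound
$$\vt^{2/5}\,\frac NL\prod_{i\ge4}N_i\kappa(N_i)^\gamma.$$
If $N_4>cL$, we put the first four factors in $L^4(I\times M)$. By \eqref{str} and Proposition \ref{low}, the sum is at most a constant times
$$\sum_I\|v_3\|_{L^4(I\times M)}\|v_4\|_{L^4(I\times M)}\prod_{i\ge5}W_I(v_i)\lesssim\vt^{2/5}N\prod_{i\ge5}N_i\kappa(N_i)^\gamma.$$
Both bounds suffice, because $\vt\le\kappa(L)$.
\end{proof}

\section{Polynomial growth on $M^2$}

\begin{proof}[Proof of Theorem \ref{th2d}]
Apply Proposition \ref{nf} on $J=[0,t]\subset[0,1]$, with $a(\omega)=\omega^m$ and the sizes \eqref{sizes}. By \eqref{env}, $Kc_K\lesssim1$. Bernstein's inequality then gives $\mathcal N\lesssim c_{N_1}c_{N_2}$.

By Duhamel's formula, each block $u_i$ is a superposition of unit waves restricted to half-lines in time, with total weight $O(c_{N_i})$. Proposition \ref{multi} therefore gives
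$$S_\sigma\mathcal R\lesssim N_1^{2m-1}c_{N_1}c_{N_2}\prod_{i\ge3}\kappa(N_i)^\gamma.$$
We have $\sum_{K\le N_1}\kappa(K)^\gamma\lesssim1$. In the terms $S_\mu\mathcal N$, the sum over $N_3,\dots,N_q$ costs only a power of $\log(2N_1)$. By \eqref{env} and interpolation with $H^1$,
$$\Big|\|u(t)\|_{H^m}^2-\|u(0)\|_{H^m}^2\Big|\lesssim1+\|u(0)\|_{H^{m-1/2}}^2\lesssim1+\|u(0)\|_{H^m}^{2-\frac1{m-1}}.$$
So $\|u\|_{H^m}^{1/(m-1)}$ changes by $O(1)$ on each unit interval, which is \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thopt}]
We work with \eqref{NLS} on $\R^2/2\pi\mathbb Z^2$, with normalized measure. Now $\mathcal A$ denotes the space of absolutely convergent Fourier series. Let $p=2n+1$ and fix $B>0$ by $nB^{2n}=2$. A solution of mass $B^2$ that is close to a constant can be written
$$u=Be^{-i\phi(t)}\big((1-\|v\|_{L^2}^2)^{1/2}+v\big),\qquad\textstyle\int v=0.$$
The mean of the equation gives $\dot\phi=B^{2n}+O(\|v\|_{\mathcal A}^2)$. If $\Pi$ removes the mean, then
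\begin{equation}\label{bog}
i\partial_tv+\Delta v-2(v+\bar v)=\Pi\big(\tfrac q2v^2+q|v|^2+(n-1)\bar v^2\big)+O_{\mathcal A}(\|v\|_{\mathcal A}^3).
\end{equation}
The linear part conserves $(|k|^2+2)(|\hat v_k|^2+|\hat v_{-k}|^2)+4\operatorname{Re}(\hat v_k\hat v_{-k})$ for each $k\ne0$. So its flow is uniformly bounded on the mean zero functions of $\mathcal A$.

Let $k_1=(R+1,R)$, $k_2=(1-R,R)$, $k_3=k_1+k_2$, and $\tau_j=|k_j|^2+2$. Since $k_1\cdot k_2=1$, we have $\tau_3=\tau_1+\tau_2$. Put
$$v^0=R^{-1}\sum_{j\le3}b_j(t/R)e^{i(k_j\cdot x-\tau_jt)},\qquad b_1=b_2=\frac1{\cosh qs},\quad b_3=-i\tanh qs.$$
These amplitudes solve $i\dot b_1=q\bar b_2b_3$, $i\dot b_2=q\bar b_1b_3$ and $i\dot b_3=qb_1b_2$. When we insert $v^0$ in the linear and quadratic terms of \eqref{bog}, finitely many terms are left. Each is $O(R^{-1})$, has a slowly varying amplitude, and has a frequency
$$(k,\tau)=l_1(k_1,\tau_1)+l_2(k_2,\tau_2),\qquad(l_1,l_2)\in\mathbb Z^2\setminus\{0,1\}^2.$$
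For these frequencies, $|k|^2-\tau=2R^2(l_1^2-l_1+l_2^2-l_2)+O(R)\gtrsim R^2$. Correctors of size $O(R^{-3})$ thus reduce the error in \eqref{bog} to $O_{\mathcal A}(R^{-3})$.

Let $u_R$ be the solution with $v(0)=v^0(0)$. It is bounded in $H^1$. Gronwall's lemma and a continuity argument give $\|v-v^0\|_{\mathcal A}\lesssim R^{-2}$ on $[0,R]$. Looking at the mode $k_3$ at time $R$, we find
$$\|u_R(0)\|_{H^m}=\big(2^{\frac{m+1}2}+o(1)\big)BR^{m-1},\qquad\|u_R(R)\|_{H^m}\ge\big(2^m\tanh q-o(1)\big)BR^{m-1}.$$
The theorem follows because $2^{(m-1)/2}\tanh q\ge\sqrt2\tanh4>1$.
\end{proof}

\section{A quadrilinear estimate on $M^3$}

From now on $d=p=3$, and $\gamma$ denotes a small positive constant that may change.

\subsection{No refocusing before the Ehrenfest time}
\begin{proposition}\label{ehr}
There is $c_1>0$ such that, for $|t|\le c_1N^{-1}\log N$,
$$|\mathcal K_t(x,y)|\lesssim N^3\big(1+N^2|t|+N\dist(x,y)\big)^{-\gamma}.$$
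\end{proposition}
\begin{proof}
For $|t|\le c_0/N$, take a weighted geometric mean of \eqref{off} and \eqref{disp}. For larger $|t|$ it suffices to prove $|\mathcal K_t|\lesssim N^{3-1/8}$.

Let $h=1/N$ and $s=2Nt$, and let $\Phi_s$ be the Hamiltonian flow of $|\xi|_g^2/2$. We have $N^{-3}\mathcal K_t(x,y)=\langle e^{-itH}e_y,e_x\rangle$, where $e_x,e_y$ are blocks of $N^{-3/2}\delta_x$ and $N^{-3/2}\delta_y$. They are bounded in $L^2$. Up to $O(h^\infty)$, $e_x=\Op(b)^*e_x$, for a symbol $b\in S_{1/4}$ supported where $\dist(\cdot,x)\le h^{1/4}$ and $|\xi|\sim1$.

The derivatives of order $k$ of $\Phi_s$ are $O_k(e^{Ck|s|})$. So, if $c_1$ is small, $b_{s'}=b\circ\Phi_{s'}$ stays bounded in $S_{1/3}$ for $|s'|\le|s|$. In this class the error in Egorov's theorem is $O(h^{1/3})$ per unit of $s$. Hence
$$e^{itH}\Op(b)e^{-itH}=\Op(b_s)+O_{L^2\to L^2}(h^{1/4}).$$
Since $e_y$ is concentrated at scale $h$ around $y$,
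$$N^{-6}|\mathcal K_t(x,y)|^2\lesssim\|\Op(b_s)e_y\|_{L^2}^2+h^{1/2}\lesssim\int_{T_y^*M}|b(\Phi_s(y,\xi))|^2d\xi+h^{1/3}.$$
Integrate in polar coordinates. As $|\xi|\sim1$ varies along a ray, the base point of $\Phi_s(y,\xi)$ runs over a geodesic of length $\sim|s|\gtrsim1$. Only a fraction $O(h^{1/4})$ of such a geodesic lies in a given ball of radius $h^{1/4}$. So the integral is $O(h^{1/4})$.
\end{proof}

\subsection{The Euclidean estimate}
\begin{proposition}\label{eucl}
Let $V_1,\dots,V_4$ be free Schr\"odinger waves on $\R^3$, of frequencies $N_1\sim N_2\ge N_3\ge N_4$, and let $\sum\iota_i=0$. Then
$$\Big|\int_{\R^{1+3}}\prod_iV_i^\pm\Big|\lesssim N_1^{-1/2}N_4^{3/2}\prod_i\|V_i\|.$$
\end{proposition}
\begin{proof}
If $N_4\sim N_1$, use $\|V_i\|_{L^4}\lesssim N_i^{1/4}\|V_i\|$. Otherwise fix the frequency $\xi_4$, at the cost of $\|\hat V_4(0)\|_{L^1}\lesssim N_4^{3/2}\|V_4\|$. In some order, the other frequencies are $\xi_4+\xi$, $\xi_4+\xi'$ and $\xi_4+\xi+\xi'$, with $\xi\cdot\xi'=0$. In particular $|\xi+\xi'|\gtrsim N_1$. It thus suffices to show, for $F_i\ge0$, that
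$$\int F_1(\xi)F_2(\xi')F_3(\xi+\xi')\,\delta(\xi\cdot\xi')\,d\xi d\xi'\lesssim\|F_1\|_{L^2}\|F_2\|_{L^2}\big\||\xi|^{-1/2}F_3\big\|_{L^2}.$$
Write $\xi=rOe_1$ and $\xi'=r'Oe_2$ with $O\in SO(3)$. The measure becomes a multiple of $rr'\,dr\,dr'\,dO$. By Cauchy--Schwarz in $(r,r')$, the integral is at most $C\int\prod G_i(Oe_i)\,dO$, where
$$G_i(e)=\|rF_i(re)\|_{L^2(dr)}\quad(i=1,2),\qquad G_3(e)=\|F_3\|_{L^2(e^\perp)}.$$
Apply \eqref{LW1} to the maps $O\mapsto Oe_i$. Up to constants, the $L^2(S^2)$ norms of the $G_i$ are the three norms required.
\end{proof}

\subsection{Transfer to the manifold}
\begin{proposition}\label{quad}
For $\eps>0$ small enough and $\Lambda$ large, the following holds. Let $v_1,\dots,v_4$ be unit waves with frequencies $N_1\sim N_2\ge N_3\ge N_4$ in $[\Lambda^{1-\eps},\Lambda^{1+\eps}]$, and let $\sum\iota_i=0$. If $\chi$ is a bump adapted to an interval $J$ of length $\delta=\Lambda^{-1+2\eps}$, then
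$$\Big|\iint\chi(t)\prod_iv_i^\pm\Big|\lesssim\frac\delta{\log\Lambda}\,N_4^2\Big(\frac{N_3}{N_1}\Big)^{1/2}.$$
\end{proposition}
\begin{proof}
Choose $\eps\ll\eps_1\ll\eps_2\ll1$, and put $\eta=\Lambda^{-\eps_1}$ and $R=\Lambda^{\eps_2}$. For each $i$, cover $J$ by $n_i\sim\delta N_i/\log\Lambda$ intervals $J_{i,\alpha}$ of length $c_1N_i^{-1}\log N_i$, with a smooth partition of unity $\chi_{i,\alpha}$. Note that $1\le n_i\le\Lambda^{3\eps}$.

We first extract the points of concentration, in the manner of \cite{B2}. Fix $i$ and $\alpha$. Let $P=\psi(H/N_i^2)$ satisfy $0\le\psi\le1$ and $Pv_i=v_i$. For $z=(t,x)$, let $e_z=cN_i^{-3/2}e^{itH}P\delta_x$, with $c$ such that $\|e_z\|_{L^2}\le1$. Start from $w=v_i(0)$. As long as $|\langle w,e_z\rangle|>\eta$ for some $z\in J_{i,\alpha}\times M$, replace $w$ by $w-\langle w,e_z\rangle e_z$. Each step lowers $\|w\|_{L^2}^2$ by at least $\eta^2$, so there are at most $\eta^{-2}$ steps. Applying $e^{-itH}P$, and writing $E_z=e^{-itH}Pe_z$, we get
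\begin{equation}\label{greedy}
v_i=\sum_\ell c_\ell E_{z_\ell}+O(\eta N_i^{3/2})\ \text{ on }J_{i,\alpha}\times M,\qquad|c_\ell|\le1,\qquad\Big\|\sum_\ell c_\ell E_{z_\ell}\Big\|\le2.
\end{equation}

Over all $i$ and $\alpha$ there are at most $\eta^{-3}$ points $z_\ell$. Take the union of the balls of radius $R$ around them, for the distance $\Lambda^2|t-t'|+\Lambda\dist(x,x')$. Each connected component $\mathcal C$ has diameter at most $2R\eta^{-3}$. Choose a point $(t_{\mathcal C},x_{\mathcal C})$ in it, and use normal coordinates at $x_{\mathcal C}$ to view $\mathcal C$ in $\R^{1+3}$. For $z_\ell\in\mathcal C$, let $E^0_{z_\ell}$ be the Euclidean analogue of $E_{z_\ell}$.

Our choice of parameters has two consequences. By Proposition \ref{ehr}, the kernel between two points of $J_{i,\alpha}\times M$ at distance $\gtrsim R$ is $O(\eta^{20}N_i^3)$; the Euclidean kernel obeys this bound at all times. By \eqref{flat}, the two kernels differ by $O(\Lambda^{-1/2}N_i^3)$ within a component. Moreover $\chi$, $\chi_{i,\alpha}$ and the volume density vary by $O(\Lambda^{-1/2})$ on each component.

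The inner products $\langle E_z,E_{z'}\rangle$ are themselves values of such kernels, times $c^2N_i^{-3}$. Expanding the last norm in \eqref{greedy}, we obtain for each $i$ and $\alpha$
$$\sum_{\mathcal C}\|V_{i,\alpha,\mathcal C}\|^2\le5,\qquad\text{where }V_{i,\alpha,\mathcal C}=\sum_{z_\ell\in\mathcal C}c_\ell E^0_{z_\ell}.$$
The Euclidean waves $V_{i,\mathcal C}=\sum_\alpha\chi_{i,\alpha}(t_{\mathcal C})V_{i,\alpha,\mathcal C}$ therefore satisfy
\begin{equation}\label{bessel}
\|V_{i,\mathcal C}\|\lesssim1,\qquad\sum_{\mathcal C}\|V_{i,\mathcal C}\|^2\lesssim n_i.
\end{equation}
The same kernel bounds and \eqref{greedy} give
\begin{equation}\label{errs}
\Big|v_i-\sum_{\mathcal C}1_{\mathcal C}V_{i,\mathcal C}\Big|\lesssim\eta N_i^{3/2}\ \text{ on }J\times M,\qquad|V_{i,\mathcal C}|\lesssim\eta N_i^{3/2}\ \text{ on }\R^{1+3}\setminus\mathcal C.
\end{equation}

By the Strichartz estimates, $v_i$ is $O(\Lambda^{C\eps})$ in $L^{10/3}(J\times M)$, and so is the family $(V_{i,\mathcal C})_{\mathcal C}$ in $\ell^{10/3}L^{10/3}$. Interpolate with $L^\infty$. The corresponding $L^4$ norms are $O(\Lambda^{1/4+C\eps})$, and those of the errors \eqref{errs} are $O(\eta^{1/6}\Lambda^{1/4+C\eps})$. Hence
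$$\iint\chi\prod_iv_i^\pm=\sum_{\mathcal C}\chi(t_{\mathcal C})\int_{\R^{1+3}}\prod_iV_{i,\mathcal C}^\pm+O(\eta^{1/6}\Lambda^{1+C\eps}).$$
By Proposition \ref{eucl} and \eqref{bessel}, the sum is $O(N_1^{-1/2}N_4^{3/2}\sqrt{n_3n_4})$, which is the claimed bound. That bound is at least $\Lambda^{1-C\eps}$, so it also absorbs the error.
\end{proof}

\section{Subexponential growth for cubic NLS on $M^3$}

\subsection{The energy flux}
Let $a_0$ be smooth and convex, with $a_0(\omega)=0$ for $\omega\le1$ and $a_0(\omega)=\omega-2$ for $\omega\ge3$. Define
$$a_j(\omega)=4^ja_0(4^{-j}\omega),\qquad F_j=\langle a_j(H)u,u\rangle,\qquad D_j=\max_{0\le k<j}2^{k-j}(F_k-F_j).$$
At high frequency $a_j$ is affine, that is, a combination of the energy and mass weights. By convexity $a_j$ decreases with $j$. Also $a_k-a_{k+1}=6\cdot4^k$ for $\omega\ge12\cdot4^k$. So, with $\Lambda=2^j$ large and $m_K=\|\Pi_Ku\|_{L^2}$,
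\begin{equation}\label{mass}
m_K^2\lesssim\Lambda K^{-3}D_j\quad(1\ll K\lesssim\Lambda),\qquad\sum_{K\gtrsim\Lambda}m_K^2\lesssim\Lambda^{-2}D_j.
\end{equation}

\begin{proposition}\label{flux}
For $j$ large and $0\le t_2-t_1\le1$,
$$|F_j(t_2)-F_j(t_1)|\lesssim2^{-\gamma j}+\frac1j\int_{t_1}^{t_2}D_j(t)^2\,dt.$$
\end{proposition}
\begin{proof}
We apply Proposition \ref{nf} to $a_j$ on $J=[t_1,t_2]$. Only $N_1\gtrsim\Lambda$ contributes. If $N_3\le\Lambda$ we use \eqref{mu}. If $N_3>\Lambda$ we take $\mu=1$ and $\sigma=\sum\iota_i(a_j(\omega_i)-\omega_i)$. In both cases
$$S_\mu=1,\qquad S_\sigma=\min(\Lambda,N_3)^2.$$
Moreover $\sigma=0$ if $N_4\gg\Lambda$, because $\sum\iota_i=0$.

We have $\mathcal N\lesssim N_1^{-1}$. For the boundary term this is Bernstein's inequality. For the other terms, use $\|f(u)\|_{L^2}\lesssim1$, put one of $u_1,u_2$ in $L^\infty L^2$, and put the two remaining blocks in $L^2L^\infty$. These contributions sum to $O(\Lambda^{-1/2})$.

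Next, put $u_1,u_2,u_3$ in $L^4L^3$ and $u_4$ in $L^4L^\infty$. By \eqref{apr},
\begin{equation}\label{far}
S_\sigma\mathcal R\lesssim(\Lambda/N_1)^{3/2}(N_4/\Lambda)^{1/4}.
\end{equation}
So the configurations with $N_1>\Lambda^{1+\eps}$ or $N_4<\Lambda^{1-\eps}$ contribute $O(\Lambda^{-\eps/5})$.

For the others, write $1_J$ as a sum of nonnegative bumps adapted to intervals $J'\subset J$ of length $\delta=\Lambda^{-1+2\eps}$, plus a bounded function supported within $O(\delta)$ of the endpoints. On an interval of length $O(\delta)$, Duhamel's formula, \eqref{str} and \eqref{force} give
$$\|u_i\|_{L^4_{t,x}}\lesssim\Lambda^{-\frac34+C\eps},\qquad\|u_i-e^{-i(t-t_0)H}u_i(t_0)\|_{L^4_{t,x}}\lesssim\Lambda^{-\frac34-\frac13},$$
for every $t_0$ in the interval. Thus the endpoints contribute $O(\Lambda^{-1+C\eps})$. Replacing the blocks by waves on all the $J'$ costs $O(\Lambda^{-1/4})$ in total. By Proposition \ref{quad}, each $J'$ then contributes at most
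$$\frac{C\delta}j\sum_{\substack{N_1\sim N_2\gtrsim\Lambda\\ \Lambda^{1-\eps}\le N_4\lesssim\Lambda}}\ \sum_{N_4\le N_3\le N_1}\min(\Lambda,N_3)^2N_4^2\Big(\frac{N_3}{N_1}\Big)^{1/2}\prod_im_{N_i}(t_0).$$
By \eqref{mass}, both $\sum_{N_4}N_4^2m_{N_4}$ and $\min(\Lambda,N_3)^2m_{N_3}$ are $O(\Lambda D_j^{1/2})$, while $\sum m_{N_1}m_{N_2}\lesssim\Lambda^{-2}D_j$. The contribution of $J'$ is therefore $O(\delta j^{-1}D_j(t_0)^2)$. Choose $t_0$ to minimize $D_j$ on $J'$, and sum over $J'$.
\end{proof}

\subsection{A comparison principle}
\begin{proposition}\label{comp}
There is $\beta>0$ such that, for $T$ large in terms of $\|\varphi\|_{H^2}$,
$$F_j(t)\lesssim\exp(CT^{1/3}-\beta j),\qquad0\le t\le T,\quad j\ge0.$$
\end{proposition}
\begin{proof}
Let $S=T^{1/3}$ and $B=1+\sup_{j,t}F_j$. Fix $\beta>0$ with $e^\beta<2^\gamma$, where $\gamma<1$ is the exponent in Proposition \ref{flux}. With a large constant $C_1$ to be chosen, set
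$$\Psi(x)=\frac B{\beta S}\log\big(1+e^{\beta(2S-x)}\big),\qquad G_j(t)=\Psi(j-C_1S^{-2}t).$$
The function $\Psi$ is decreasing, $|\Psi'|\le\min(B/S,\Psi)$, and $\log|\Psi'|$ is $\beta$-Lipschitz. It suffices to show that $F_j<G_j$ for all $j\ge0$ and $t\ge0$.

For $j\le S$ we have $G_j\ge B>F_j$. For $j>S$ we have $F_j(0)\le4^{-j}\|\varphi\|_{H^2}^2\le\frac12G_j(0)$. On a bounded time interval the inequality also holds for all large $j$, since $u$ is continuous in $H^2$. So if it fails, there is a first time $t_*>0$ at which $F_j=G_j$ for some $j>S$.

Let $s=|\Psi'(j-C_1S^{-2}t_*)|$, so that $S^{-1}e^{-\beta j}\lesssim s\lesssim S^{-1}$. Let $[t_1,t_*]\subset[0,t_*]$ be the largest interval of length at most $1$ on which $G_j-F_j\le s$. On this interval $\partial_tG_j\gtrsim C_1S^{-2}s$. Moreover $F_k\le G_k$ there for all $k$, so
$$D_j\le\max_{k<j}2^{k-j}(G_k-G_j+s)\lesssim s.$$
Proposition \ref{flux} now gives
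$$(G_j-F_j)(t_1)+cC_1S^{-2}s\,(t_*-t_1)\le F_j(t_*)-F_j(t_1)\le C2^{-\gamma j}+CS^{-2}s\,(t_*-t_1).$$
Choose $C_1=2C/c$. By maximality, either $t_*-t_1=1$ or $(G_j-F_j)(t_1)\gtrsim s$; if $t_1=0$, the latter follows from $F_j(0)\le\frac12G_j(0)$. In both cases $S^{-3}e^{-\beta j}\lesssim2^{-\gamma j}$. This is false for $j>S$ and $S$ large.
\end{proof}

\subsection{Higher Sobolev norms}
\begin{proposition}\label{high}
Let $T$ be large. If $F_j(t)\le T^{-4}j^{-6}$ for all $j\ge j_0$ and $0\le t\le T$, then
$$\sup_{(0,T)}\|u(t)\|_{H^m}\lesssim\|\varphi\|_{H^m}+(T2^{j_0})^{C},\qquad C=C(m).$$
\end{proposition}
\begin{proof}
Let $X$ and $X'$ be the suprema over $[0,T]$ of $\|u\|_{H^m}$ and $\|u\|_{H^{m-1/4}}$, and let $N_0=T^{10}2^{j_0}$. On a unit interval in $[0,T]$, \eqref{end} and the hypothesis give
$$\|u_K\|_{L^2L^\infty}\lesssim T^{-2}(\log K)^{-3},\qquad K\ge N_0.$$
With \eqref{apr}, it follows that $\|u\|_{L^2L^\infty}\lesssim\log N_0$. Hence
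$$\|f(u)\|_{L^1H^{m-1/4}}\lesssim X'\log^2N_0,\qquad\|f(u)\|_{L^1L^6}\lesssim\log^2N_0.$$

Apply Proposition \ref{nf} with the sizes \eqref{sizes}, and put the first two factors in $L^2_x$. In $\mathcal N$, bound each of the other two in $L^\infty_x$ by $N_1^{1/2}$ times its $L^6_x$ norm. This gives $S_\mu\mathcal N\lesssim N_1^{-1/2}X'^2\log^2N_0$. In $\mathcal R$, put $u_3$ and $u_4$ in $L^2L^\infty$. The configurations with $N_3\ge N_0$ contribute at most
$$CX^2T^{-2}\sum_{N_1\ge N_3\ge N_0}(N_3/N_1)^2(\log N_3)^{-2}\lesssim X^2T^{-2}.$$
Those with $N_3<N_0$ contribute $O(N_0^3X'^2)$. Summing over the unit intervals, and interpolating with $H^1$, we obtain
$$X^2\le\|\varphi\|_{H^m}^2+CT^{-1}X^2+CTN_0^3\Big(1+X^{2-\frac1{2(m-1)}}\Big).$$
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3d}]
We may assume that $T$ is large. By Proposition \ref{comp}, Proposition \ref{high} applies with $j_0=CT^{1/3}$.
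\end{proof}

\section{Almost polynomial growth for a dense set of metrics}

We may assume that $\Theta$ is continuous. Let $r_N=N^{-1/\ell(N)}$, where $\ell$ is a concave function of $\log N$ increasing to infinity. We take it so slow that, for large arguments,
$$\ell(N)\le\sqrt{\log N},\qquad\ell\big(T^{\sqrt{\Theta(T)}}\big)\le\Theta(T)^{1/4}.$$
Then $r_N$ is decreasing, $r_N=N^{-o(1)}$, and $r_N=O((\log N)^{-A})$ for every $A$. We fix $\psi$, with $0\le\psi\le1$, such that $\psi(H/N^2)\Pi_N=\Pi_N$. In this section $\mathcal K_t$ is the kernel associated with $\psi^2$.

We go beyond the Ehrenfest time by perturbing the metric at random. Random perturbations were used by Ingremeau and Vogel \cite{IV} to improve eigenfunction bounds in negative curvature. The counting step below is modeled on lower bound arguments in quantum query complexity.

\begin{proposition}\label{random}
Let $s_0>0$ be small. There are functions $\Gamma$, arbitrarily small in $C^\infty$, such that for $g=e^{-\Gamma}g_0$ and all large dyadic $N$,
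$$|\mathcal K_t(x,y)|\lesssim r_N^{1/4}N^3,\qquad s_0\le N|t|\le1/r_N.$$
\end{proposition}
\begin{proof}
For each $N$, write $r=r_N$. Take a nonnegative smooth partition of unity $(\chi_\theta)$ at scale $r$, with $O(r^{-3})$ elements. Take also a partition of $M$ into sets $E_\theta\subset\{\chi_\theta\ge c\}$. Let $\zeta_{N,\theta}$ be independent random variables with density $\phi^2$, where $\phi$ is a real Schwartz function with $\hat\phi$ supported in $[-1,1]$. With $C_2$ a large constant, set
$$\Gamma=\sum_{N\ge N_0}\Gamma_N,\qquad\Gamma_N=\frac{C_2}{Nr}\sum_\theta\zeta_{N,\theta}\chi_\theta.$$
Let $\mathcal G$ be the event that $|\zeta_{N,\theta}|\le1/r_N$ for all $N\ge N_0$ and all $\theta$. Its probability tends to $1$ as $N_0\to\infty$. On $\mathcal G$ we have $\|\Gamma_N\|_{C^k}\le N^{-1+o(1)}$ for each $k$. So $\Gamma$ is small in $C^\infty$, and the constants below are uniform.

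\emph{Step 1: a model for the kernel.} Fix $N$ and condition on the variables of the other scales, subject to the bounds defining $\mathcal G$. Write $\zeta=(\zeta_{N,\theta})_\theta$. Let $H'$ and $\nabla$ correspond to the metric $g'=e^{\Gamma_N}g$, which does not depend on $\zeta$. With $\tilde P=\tilde\psi(H'/N^2)$, where $\tilde\psi$ is real and equals $1$ near the support of $\psi$, define
$$V_\theta=\frac{C_2}{rN^2}\tilde P\,\nabla^*\chi_\theta\nabla\tilde P,\qquad U_\zeta(s)=\exp\Big(-is\Big(\frac{H'}N+\sum_\theta\zeta_\theta V_\theta\Big)\Big).$$
Then $V_\theta\ge0$ and $\sum V_\theta\le C/r$. Put $e_y=N^{-3/2}\psi(H'/N^2)\delta_y$.

After the unitary identification of the two $L^2$ spaces, $H$ equals $1+\nabla^*e^{\Gamma_N}\nabla$ plus a potential. On $\mathcal G$ this potential is bounded, and $e^{\Gamma_N}=1+\Gamma_N+O(N^{-2+o(1)})$ in $C^1$. So on the range of $\psi(H/N^2)$, the operator $H/N$ differs from the generator of $U_\zeta$ by $O(N^{-1+o(1)})$. By Duhamel's formula, on $\mathcal G$,
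$$N^{-3}\mathcal K_{s/N}(x,y)=\langle U_\zeta(s)e_y,e_x\rangle+O(N^{-1/2}),\qquad s_0\le s\le1/r.$$

By the short time parametrix and stationary phase, $U_0(s_0)e_y=W+O(N^{-1})$. Here $W(z)=\alpha(z)e^{iN\dist(z,y)^2/4s_0}$, and $\alpha$ is smooth, bounded, and supported where $\dist(z,y)\sim s_0$. On $\mathcal G$, each derivative of the symbol of $\sum\zeta_\theta V_\theta$ is $N^{o(1)}$. So Egorov's theorem in the interaction picture gives
$$U_\zeta(s_0)e_y=e^{-i\zeta\cdot w}\,W+O_{L^2}(N^{-1/2}),\qquad w_\theta(z)=\frac{C_2}r\,\frac{\dist(z,y)^2}{4s_0^2}\int_0^{s_0}\chi_\theta(\gamma_z(s))\,ds,$$
where $\gamma_z$ is the short geodesic that goes from $y$ to $z$ in time $s_0$. On the support of $\alpha$ we have $w_\theta\ge0$ and $\sum w_\theta\lesssim1/r$. If $C_2$ is large, we also have $w_\theta\ge3$ on the part of this support that lies in $E_\theta$.

Thus on $\mathcal G$, up to $O(N^{-1/2})$, the normalized kernel equals
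$$Z(\zeta)=\sum_\theta Z_\theta(\zeta),\qquad Z_\theta(\zeta)=\big\langle U_\zeta(s-s_0)(1_{E_\theta}e^{-i\zeta\cdot w}W),e_x\big\rangle.$$

\emph{Step 2: moments of the model.} For all real $\zeta$, unitarity and Cauchy--Schwarz on each $E_\theta$ give
\begin{equation}\label{sq}
\sum_\theta|Z_\theta(\zeta)|^2\lesssim r^3.
\end{equation}
For complex $\zeta$, the positivity of the $V_\theta$ gives
$$\|U_\zeta(s)\|\le\exp\big(Csr^{-1}\max_\theta(\operatorname{Im}\zeta_\theta)_+\big).$$
The exponent is the support function of a simplex. By the Paley--Wiener--Schwartz theorem, $Z_\theta$ is a superposition of exponentials $e^{-ik\cdot\zeta}$ with
$$k_{\theta'}\ge0\ \text{ for all }\theta',\qquad k_\theta\ge3,\qquad\sum_{\theta'}k_{\theta'}\le Cr^{-2}.$$

Let $n\ge1$, and suppose that $k$ is in the spectrum of $Z_{\theta_1}\cdots Z_{\theta_n}\prod_\theta\phi(\zeta_\theta)$. The last product moves each coordinate of $k$ by at most $1$. So the set $\{\theta:k_\theta\ge2\}$ contains $\theta_1,\dots,\theta_n$ and has at most $Cnr^{-2}$ elements. Each $k$ therefore lies in at most $(Cnr^{-2})^n$ of these spectra. By Plancherel's theorem and \eqref{sq},
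$$\mathbb E|Z|^{2n}=\Big\|Z^n\prod_\theta\phi(\zeta_\theta)\Big\|_{L^2(d\zeta)}^2\le(Cnr^{-2})^n\,\mathbb E\Big(\sum_\theta|Z_\theta|^2\Big)^n\le(Cnr)^n.$$
Taking $n\sim\log N$, we see that $|Z|>r^{1/4}$ has probability $O(N^{-\infty})$.

The kernel is $N^C$-Lipschitz, so it suffices to control it at $N^C$ points $(t,x,y)$. Negative times follow by symmetry. A union bound over these points and over $N\ge N_0$ shows that the conclusion holds with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdense}]
We may replace $g_0$ by any conformal metric, so it suffices to treat the metrics of Proposition \ref{random}. Let $J'$ be a union of $n\sim r_N^{-1/4}$ consecutive intervals $I$ of length $s_0/N$. For a unit wave $v$ of frequency $N$, Proposition \ref{random} and Schur's test give $\sum_I\|v\|_{L^\infty(I\times M)}^2\lesssim N^3$. With the $L^{10/3}$ Strichartz estimate on each $I$,
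$$\|v\|_{L^4(J'\times M)}^4\lesssim\sum_I\|v\|_{L^\infty(I\times M)}^{2/3}\lesssim n^{2/3}N\lesssim|J'|N^2r_N^{1/12}.$$
By Duhamel's formula and \eqref{force}, it follows that $\|u_N\|_{L^4_{t,x}}^4\lesssim N^{-2}r_N^{1/12}$ on unit intervals.

Return to the proof of Proposition \ref{flux}, and let $r=r_\Lambda$. When all $N_i$ lie in $[r^{1/100}\Lambda,r^{-1/100}\Lambda]$, we have $r_{N_i}\le r^{1/2}$, and the $L^4$ bound gives $S_\sigma\mathcal R\lesssim r^{1/24-1/50}$. For the other configurations we use \eqref{far}. Powers of $\log\Lambda$ are absorbed by any power of $r$. So $F_j$ changes by $O(r_\Lambda^\gamma)$ in unit time, and
$$F_j(t)\lesssim4^{-j}\|\varphi\|_{H^2}^2+(1+t)\,r_{2^j}^\gamma.$$
If $2^j\ge T^{\sqrt{\Theta(T)}}$, then $r_{2^j}\le T^{-\Theta(T)^{1/4}}$. Also $r_{2^j}=O(j^{-A})$ for every $A$. Hence, for $T$ large, Proposition \ref{high} applies with $2^{j_0}\sim T^{\sqrt{\Theta(T)}}$. It gives the bound $CT^{C\sqrt{\Theta(T)}}\lesssim T^{\Theta(T)}$.
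\end{proof}

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{BCT} J. Bennett, A. Carbery, T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).
\bibitem{BCW} J. Bennett, A. Carbery, J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. 12 (2005).
\bibitem{BHS} M. Blair, X. Huang, C. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on negatively curved compact manifolds}, arXiv:2304.05247.
\bibitem{BS} M. Blair, C. Sogge, \emph{Refined and microlocal Kakeya--Nikodym bounds for eigenfunctions in two dimensions}, Anal. PDE 8 (2015).
\bibitem{B1} J. Bourgain, \emph{On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Int. Math. Res. Not. (1996).
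\bibitem{B2} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998).
\bibitem{B3} J. Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., special volume (2000).
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).
\bibitem{C} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).
\bibitem{CKO} J. Colliander, S. Kwon, T. Oh, \emph{A remark on normal forms and the ``upside-down'' I-method for periodic NLS: growth of higher Sobolev norms}, J. Anal. Math. 118 (2012).
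\bibitem{F} R. Fj{\o}rtoft, \emph{On the changes in the spectral distribution of kinetic energy for twodimensional, nondivergent flow}, Tellus 5 (1953).
\bibitem{HQ} X. Huang, C. Quinn, \emph{Inhomogeneous Strichartz estimates on manifolds with nonpositive curvature and applications}, arXiv:2607.09085.
\bibitem{HS} X. Huang, C. Sogge, \emph{Strichartz estimates for the Schr\"odinger equation on compact manifolds with nonpositive sectional curvature}, arXiv:2407.13026.
\bibitem{IV} M. Ingremeau, M. Vogel, \emph{Improved $L^\infty$ bounds for eigenfunctions under random perturbations in negative curvature}, preprint (2024).
\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE 10 (2017); arXiv:1607.08903.
\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
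\bibitem{So} V. Sohinger, \emph{Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $S^1$}, arXiv:1003.5705.
\bibitem{St} G. Staffilani, \emph{On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. 86 (1997).
\bibitem{Zh} S. Zhong, \emph{The growth in time of higher Sobolev norms of solutions to Schr\"odinger equations on compact Riemannian manifolds}, J. Differential Equations 245 (2008).
\bibitem{Z} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, AMS, 2012.
\end{thebibliography}

\end{document}
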